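\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Example}{Example}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\G{\mathbf G}
\def\U{\mathbf U}
\def\g{\mathfrak g}
\def\uu{\mathfrak u}
\def\n{\mathfrak n}
\def\N{\mathcal N}
\def\sgn{\mathrm{sgn}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Chevalley groups as Galois groups of maximal extensions]{Chevalley groups in characteristic $p$ as Galois groups of maximal extensions with prescribed ramification and splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a simple Chevalley group and $p\geq 17$ a prime not dividing its Coxeter number. We show that every sufficiently small compact open subgroup of $\G(\F_q((t)))$, $q$ a power of $p$, is the Galois group of the maximal pro-$p$ extension of a number field with prescribed ramification and splitting. If $p$ or $q$ is large, an arbitrarily small proportion of the primes above $p$ needs to ramify. Thus Boston's form of the tame Fontaine--Mazur conjecture does not extend to any positive proportion of wild ramification, even in its weakest version.
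\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a number field, and let $S$ and $T$ be disjoint finite sets of finite places of $K$. Write $K_S^T$ for the largest pro-$p$ extension of $K$ in which only the places of $S$ ramify and all places of $T$ split completely, and put $G_{K,S}^T=\Gal(K_S^T/K)$. The amount of wild ramification allowed is measured by
$$\delta_S=\sum_{v\in S,\ v|p}[K_v:\Q_p],\qquad 0\leq\delta_S\leq[K:\Q].$$

When $\delta_S=0$, Fontaine and Mazur \cite[Conjecture 5a]{FM} predict that the $p$-adic representations of $G_{K,S}^T$ have finite image. Boston \cite[Conjecture 2]{Bo} predicts the same over every complete Noetherian local ring with finite residue field of characteristic $p$, in particular over $\F_q[[t]]$. Allen and Calegari \cite{AC} and Luo \cite{Luo} have proved cases of this for odd two-dimensional representations. The weakest version of these conjectures says that a tame group $G_{K,S}^T$ is never \emph{itself} an infinite linear group over such a ring. Even this is open.

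Lim and Maire \cite{LM}, following Wingberg \cite{Wi}, asked which analytic groups occur as $G_{K,S}^T$ when $S$ is arbitrary. They treated the range
$$\delta_S\geq r_1+r_2+|T|,\leqno (C)$$
where $(r_1,r_2)$ is the signature of $K$. There the $p$-adic analytic groups that occur are, virtually, $\Z_p$, $\Z_p\rtimes\Z_p$ and $\Z_p\times\Z_p$. Condition $(C)$ forces a quotient $\Z_p$. It therefore leaves aside the FAb groups, those whose open subgroups all have finite abelianization, and these are the groups at stake in the conjectures. All finite $p$-groups occur, by a theorem of Ozaki \cite{Oz}.

\medskip

We show that outside the range $(C)$ one finds infinite FAb groups of every Killing--Cartan type, analytic over a local field of characteristic $p$. Let $\G$ be a simple, simply connected Chevalley group with Coxeter number $h$. Let $q$ be a power of $p$, and set
$$P_m=\ker\big(\G(\F_q[[t]])\longrightarrow\G(\F_q[t]/t^m)\big).$$

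\begin{Theorem}\label{A}
Suppose that $p\geq17$ and $p\nmid h$. There are a number field $K$, finite sets $S$ and $T$, and an integer $m$ such that
$$G_{K,S}^T\simeq P_m.$$
Consequently every sufficiently small compact open subgroup of $\G(\F_q((t)))$ is of the form $G_{K',S}^T$.
\end{Theorem}

Our main result is that this happens arbitrarily close to the tame case, and indeed to the case $S=T=\emptyset$ of the Hilbert $p$-class field tower.

\begin{Theorem}\label{B}
Suppose in addition that $p>4h$ or $q\geq4h^2$, and let $\varepsilon>0$. Then in Theorem \ref{A} one can take $S$ to consist of places above $p$, with
$$\delta_S+|T|\leq\varepsilon\,[K:\Q].$$
\end{Theorem}

So the hypothesis $\delta_S=0$ in Boston's conjecture cannot be replaced by $\delta_S\leq\varepsilon[K:\Q]$ for any $\varepsilon>0$, even in the weakest version and in dimension two.

\begin{Example}
For every $p\geq17$ and $\varepsilon>0$, some principal congruence subgroup of $SL_2(\F_p[[t]])$ is a group $G_{K,S}^T$ with $\delta_S+|T|\leq\varepsilon[K:\Q]$.
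\end{Example}

\begin{Corollary}
Let $p\geq17$ and $\varepsilon>0$. Every compact subgroup of $GL_n(\F_q((t)))$ has an open subgroup that embeds in a just-infinite linear group $G_{K,S}^T$ with $\delta_S+|T|\leq\varepsilon[K:\Q]$.
\end{Corollary}

The proof has two parts. The first produces a representation onto $P_m$ with little ramification. In characteristic $p$, a homomorphism from a local Galois group to a unipotent group has finite image, so it becomes trivial after base change, and the place can then be put in $T$. Such homomorphisms nevertheless move in families. Above $p$ these families offset, up to a bounded error, the conditions imposed by the real places. This is the familiar dimension count for ordinary deformations.

The second part shows that the representation is faithful. We must kill its kernel with Frobenius elements, while using no more of them than the deformation space has room for. This is possible because, with few exceptions, the adjoint representation has a smaller proportion of vectors fixed by the Chevalley involution than any other simple module (Lemma \ref{modules}).

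Several ingredients come from earlier work. Imposing relations by Frobenius elements known only in a finite quotient, at places inert under an involution, is how Lim and Maire obtain $\Z_p\times\Z_p$; see also \cite{HMR}. The auxiliary primes of Lemma \ref{aux} are those of Ramakrishna \cite{Ra}, as generalized by Patrikis \cite{Pa}. The transverse conditions in Proposition \ref{basechange} are those of Mazur and Rubin \cite{MR}.

\medskip

Section \ref{s1} collects what we need on Chevalley groups and on Galois cohomology. Theorems \ref{A} and \ref{B} are proved in Section \ref{s2}. Section \ref{s3} contains the proof of the corollary and comments on the limits of the method.

\medskip

{\bf Notations.} From now on $p\geq17$ and $p\nmid h$.

$\bullet$ We put $q=p^d$, $\F=\F_q$, $R=\F[[t]]$ and $P=P_1$. We fix a generator $a$ of $\F_p^\times$. Dimensions without a subscript are taken over $\F_p$.

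$\bullet$ The Frattini series of a pro-$p$ group $\Gamma$ is $\Gamma=\Gamma^{(0)}\supset\Gamma^{(1)}\supset\cdots$. Cohomology is continuous.

$\bullet$ For a place $v$ of a number field $k$, $G_v\subset G_k$ is a decomposition group. A set of places and the set of places above it are denoted by the same letter. We write $V^*(1)=\Hom(V,\mu_p)$.

\section{Generalities on Chevalley groups and Galois groups with local conditions}\label{s1}

\subsection{The group $H$ and its simple modules}

Fix a split maximal torus $\mathbf T$ of $\G$, simple roots $\alpha_1,\dots,\alpha_r$, and root subgroups $u_\alpha:\mathbb G_a\simeq\U_\alpha$. Let $\beta$ be the highest root and $\alpha_0=-\beta$. Let $\g=\mathfrak t\oplus\bigoplus\g_\alpha$ be the Lie algebra of $\G$ over $\F$, of $\F$-dimension $r(h+1)$.

By our assumption on $p$, the center of $\G$ has order prime to $p$ and the Lie algebra $\g$ is absolutely simple. Also $\g$ is a simple $\F_p[\G(\F)]$-module with endomorphism field $\F$. We have $P_m/P_{m+1}\simeq\g$ and $P_m^{(1)}=[P_m,P_m]=P_{2m}$.

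Let $\theta$ be the Chevalley involution of $\G$. It inverts $\mathbf T$ and exchanges $\U_\alpha$ and $\U_{-\alpha}$. Let $\Delta^+$ be the image of $\G(\F)$ in the automorphism group of $\G_{\F}$, and set
$$\Delta=\Delta^+\langle\theta\rangle,\qquad H=P\rtimes\Delta.$$
The kernel of $\G(R)\to H$ and the index of its image are prime to $p$. If $\theta\notin\Delta^+$, we write $\sgn$ for the nontrivial character of $\Delta/\Delta^+$. This does not happen for $SL_2$. Statements about $\sgn$ are to be ignored when it does not exist.

Put $s_0=\beta^\vee(a)$, $N=\dim_\F\g^\theta=rh/2$ and $c=\dim_\F\g^{s_0}$. The letter $V$ always denotes a simple $\F_p[\Delta]$-module. Set
$$x(V)=\frac{\dim V^\theta}{\dim V},\qquad y(V)=\frac{\dim\ker(s_0-a^2\,|\,V)}{\dim V}.$$
Then $x(\g)=h/(2h+2)$. Moreover $y(\g)>0$, since $\ker(s_0-a^2\,|\,\g)=\g_\beta$.

\begin{lemm}\label{modules}
If $V\not\simeq\g,\sgn$, then either $x(V)>x(\g)$, or $x(V)=x(\g)$ and $y(V)=0$.
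\end{lemm}

\begin{proof}
We may assume that $\Delta^+$ acts nontrivially, so that $V^{\Delta^+}=0$. We use the theorems of Curtis and Steinberg \cite[Chapter 2]{Hu}. The $\G(\F)$-module $\bar V=V\otimes\bar\F_p$ is semisimple, and it extends uniquely to a $\G$-module which is a sum of simple modules $L(\lambda)$ with $\lambda\neq0$ $q$-restricted. By uniqueness, $\theta$ exchanges the weight spaces $\bar V_\mu$ and $\bar V_{-\mu}$. Hence
\begin{equation}\label{half}
\dim V^\theta\geq\tfrac12(\dim V-\dim_{\bar\F_p}\bar V_0).
\end{equation}

Let $L$ be one of the summands. After undoing a Frobenius twist, we can write $L=L(\lambda_0)\otimes L(p\lambda')$ with $\lambda_0\neq0$ $p$-restricted. The vectors of $L$ killed by all the $\g_{\alpha_i}$, $1\leq i\leq r$, have weights congruent to $\lambda_0$ modulo $p$, so their weights are nonzero. Thus $L_0$ embeds in $\bigoplus_{i=1}^rL_{\alpha_i}$. Each Weyl orbit of roots has $h$ times as many elements as it has simple roots. So the dimension of $L$ is at least $h+1$ times that of $L_0$, and equality forces all nonzero weights of $L$ to be roots.

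With (\ref{half}) this gives $x(V)\geq x(\g)$. In case of equality, each summand is a Frobenius twist of $L(\gamma)$ for a dominant root $\gamma$. If $\gamma=\beta$ for some summand, then $V\simeq\g$ or $\g\otimes\sgn$; the second is excluded because $x(\g\otimes\sgn)>1/2$. Otherwise all these $\gamma$ are short. The eigenvalues of $s_0$ are then among $1,a,a^{-1}$, and $y(V)=0$.
\end{proof}

The module $\sgn$ will be handled with the following subgroup.

\begin{lemm}\label{elliptic}
If $h\geq3$, there is a subgroup $D=\langle\varphi,\tau\rangle$ of $\Delta^+$, of order prime to $p$, with $\varphi\tau\varphi^{-1}=\tau^p$ and $\g^D=0$.
\end{lemm}

\begin{proof}
By Zsigmondy's theorem there is a prime $\ell$ modulo which $p$ has order $h$. As $\ell>h$, it does not divide the order of the Weyl group $W$. Let $w$ be a Coxeter element, $Y$ the cocharacter lattice, and $\mu\in Y/\ell Y$ an eigenvector of $w$ with eigenvalue $p$. The line $\F_\ell\mu$ lifts to a line of $Y\otimes\Z_\ell$ which is stable under $w$ and fixed pointwise by the stabilizer $W_\mu$. In characteristic zero, an eigenvector of $w$ for a primitive $h$-th root of unity is regular \cite{Sp}. So $W_\mu=1$.

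Hence $\tau_0=\mu(\zeta_\ell)\in\mathbf T(\bar\F_p)$ is regular, and $w(\tau_0)=\tau_0^p$. The class of $\tau_0$ is thus defined over $\F_p$. By Lang's theorem it contains some $\tau\in\G(\F_p)$, and some $\varphi\in\G(\F_p)$ conjugates $\tau$ to $\tau^p$. The element $\varphi$ acts as a Coxeter element on the torus centralizing $\tau$. So $\varphi^h$ lies in this torus, and $\langle\varphi,\tau\rangle$ has order prime to $p$. Finally $\det(1-w\,|\,Y)$ is the order of the center of $\G$, whence $\g^D=0$.
\end{proof}

\subsection{The cohomology of $H$}

\begin{prop}\label{coh}
\begin{enumerate}
\item[$(i)$] We have $\dim_\F H^1(H,\g)=1$ and $H^1(\Delta,\g)=0$.
\item[$(ii)$] For $z\in R^\times$, the restriction $H^2(H,\g)\to H^2(\langle u_\beta(z)\rangle,\g)$ is injective.
\item[$(iii)$] The group $H^2(P,\F_p)$ is finite. Hence so is every $H^2(H,V)$.
\end{enumerate}
\end{prop}

For $r\geq2$, part $(iii)$ also follows from \cite{CLR}.

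Let $A=\mathbf T(\F)$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If each of $\lambda_0,\dots,\lambda_{d-1}$ is a sum of at most three roots, and $\sum p^j\lambda_j$ is trivial on $A$, then all the $\lambda_j$ are zero.
\end{itemize}
Indeed $|\langle\lambda_j,\alpha_i^\vee\rangle|\leq9<p-1$. So the multiple $\sum_j p^j\langle\lambda_j,\alpha_i^\vee\rangle$ of $q-1$ is zero, and then each of its terms is zero. The case $d=1$ applies to $A_0=\mathbf T(\F_p)$.

Let $I\subset\G(R)$ be the standard pro-$p$ Iwahori subgroup; it is a Sylow subgroup of $H$. Put $X_i=u_{\alpha_i}(\F)$ for $1\leq i\leq r$, and $X_0=u_{\alpha_0}(t\F)$. Let $\mathcal F$ be the free pro-$p$ product of $X_0,\dots,X_r$, with its action of $A$. Let $\mathcal R$ be the kernel of $\mathcal F\to I$, and $M=\mathcal R/\mathcal R^{(1)}$.

\begin{lemm}\label{relations}
The map $\mathcal F\to I$ is onto. There is a finite $A$-submodule $Z$ of $M$ with $\Hom_A(Z,\g)=0$, such that $IA$ acts trivially on the quotient of $M$ by the closed $IA$-submodule $M_0$ generated by $Z$.
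\end{lemm}

\begin{proof}
Filter $I$ by the height of affine roots. The graded Lie algebra is $\n=\bigoplus_{\alpha>0}\g_\alpha\oplus t\g[t]$. It is generated over $\F_p$ by its degree one part $\bigoplus X_i$. So $\mathcal F\to I$ is onto, and the filtration is the lower central series.

Let $\tilde\g$ be the Lie algebra over $\bar\F_p$ defined by the Chevalley--Serre presentation for the affine Cartan matrix $(a_{ij})$, with generators $e_i,f_i,h_i$. As in characteristic zero \cite[Chapters 1 and 3]{Kac}, it is graded by the affine root lattice and has a triangular decomposition. Its positive part $\tilde\n$ is defined by the Serre relations on the $e_i$.

The derivation $\partial=\mathrm{ad}\,e_i$ satisfies $\partial^4=0$ on the generators, and the relations have degree at most $5$. Since $3\cdot5<p$, Leibniz's rule shows that $\exp(\partial)$, defined on the generators, extends to an automorphism. The same holds for $-f_i$. The usual product of three such automorphisms carries degree $\nu$ to its image under the $i$-th simple reflection. Now let $\nu$ be a degree occurring in $\tilde\n$ which is not a multiple of the imaginary root $\delta$. It has positive norm, so simple reflections lower its height until a simple root is reached. Thus $\nu$ is a real root, of multiplicity one. It follows that the kernel of $\tilde\n\to\n\otimes_\F\bar\F_p$ lies in degrees that are multiples of $\delta$, where $A$ acts trivially.

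Let $\mathfrak r$ be the kernel of the map onto $\n$ from the free $\F_p$-Lie algebra on $\bigoplus X_i$. The algebra $\n\otimes_{\F_p}\bar\F_p$ is a product of $d$ copies of $\n\otimes_\F\bar\F_p$. Consider the Serre relations of each copy, and the commutators of generators of different copies. Their span descends to a finite graded $A$-submodule $Z'$ of $\mathfrak r$. By the above, $A$ acts trivially on the quotient of $\mathfrak r$ by the ideal generated by $Z'$. The characters of $A$ on $Z'\otimes\bar\F_p$ are
$$p^l\big(\alpha_j+(1-a_{ij})\alpha_i\big)\quad(i\neq j),\qquad p^l\alpha_i+p^{l'}\alpha_j\quad(l\neq l'),$$
with $0\leq l,l'<d$. The weight $\alpha_j+(1-a_{ij})\alpha_i$ is conjugate to $\alpha_j-\alpha_i$, which is neither a root nor zero. So $\Hom_A(Z',\g)=0$ by $(*)$.

The lower central series of $\mathcal F$ induces a filtration on $M$ whose graded module is a quotient of $\mathfrak r$, compatibly with brackets. As $p\nmid|A|$, we can lift $Z'$ to $M$ equivariantly, degree by degree. Let $Z$ be the image. Then $A$ acts trivially on the graded module of $M/M_0$, hence on $M/M_0$. So does $I$, since $X_i=[A,X_i]$.
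\end{proof}

\begin{proof}[Proof of Proposition \ref{coh}]
Let $X$ be a closed subgroup of $\U_\alpha(R)$. The group $A_0$ acts on $H^1(X,\F_p)$ through $-\alpha$. The space $H^2(X,\F_p)$ is the sum of the Bockstein image of $H^1$ and of $\Lambda^2H^1$, so $A_0$ acts on it through $-\alpha$ and $-2\alpha$. By $(*)$ and d\'evissage, $H^j(X,\g/\g_\alpha)^{A_0}=0$ for $j=1,2$. We get natural maps
\begin{equation}\label{root}
\Hom(X,\g_\alpha)\twoheadrightarrow H^1(X,\g)^{A_0},\qquad\Hom(X,\g_\alpha)\simeq H^2(X,\g)^{A_0}.
\end{equation}

$(i)$ The group $H^1(H,\g)$ embeds in $H^1(IA,\g)$, whose classes are represented by cocycles vanishing on $A$. By (\ref{root}), such a cocycle restricts on $X_i$ to an element of $\Hom_A(X_i,\g_{\alpha_i})\simeq\F$ plus the coboundary of an element of $\g^A=\mathfrak t$. This coboundary also lies in $\Hom_A(X_i,\g_{\alpha_i})$. So these cocycles form a space of $\F$-dimension at most $r+1$. Since $\g^{IA}=0$, the coboundaries among them have $\F$-dimension $r$. On the other hand, $H/P_2=\g\rtimes\Delta$ provides a class which is nonzero on $P$. This proves $(i)$.

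$(ii)$ Let $\tilde H$ be an extension of $H$ by $\g$ which splits over $\langle u_\beta(z)\rangle$. By (\ref{root}), its restriction to $\U_\alpha(R)$ is given by an additive map $\pi_\alpha:R\to\g_\alpha$. This map commutes with $\alpha^\vee(R^\times)$, and the squares of units span $R$. So it is $R$-linear, and it vanishes as soon as it vanishes at one unit. Thus $\pi_\beta=0$, and by conjugation $\pi_\gamma=0$ for all long roots $\gamma$.

If there are two root lengths, take adjacent simple roots $\alpha$ (short) and $\gamma$ (long), and let $U=\langle u_\alpha(1),u_\gamma(1)\rangle$. This group has class at most $5$, and it acts trivially on the factors of a filtration of $\g$ of length at most $11$; the worst case is $G_2$. So its preimage in $\tilde H$ has class at most $16<p$. In such a $p$-group the elements of order dividing $p$ form a normal subgroup \cite[III, \S10]{Hup}. This subgroup contains a lift of $u_\gamma(1)$. Its image therefore contains $[U,U]$, and in particular $u_{\alpha+\gamma}(1)$. So $\pi_{\alpha+\gamma}=0$. As $\alpha+\gamma$ is short, all the maps $\pi$ vanish.

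Hence $\tilde H$ splits over each $X_i$, and so over each $X_iA$. After conjugation by elements of $\g$, these splittings agree on $A$. They define an $A$-equivariant map $\mathcal F\to\tilde H$, which induces an element of $\Hom_{IA}(M,\g)$. This group is zero by Lemma \ref{relations}, because $\g^{IA}=0$. So $\tilde H$ splits over $I$, hence over $H$.

$(iii)$ We omit the coefficients $\F_p$. Let $\mathcal P\supset IA$ be a parahoric subgroup of $\G(\F((t)))$, and $\mathcal P^+\subset I$ its pro-unipotent radical. The preimage of $\mathcal P^+$ in $\mathcal F$ is finitely presented. So the transgression $\Hom_{\mathcal P^+}(M,\F_p)\to H^2(\mathcal P^+)$ has finite cokernel. By Lemma \ref{relations}, $A$ fixes a subgroup of finite index of $H^2(\mathcal P^+)$. So does the finite group $\mathcal P/\mathcal P^+$, which is generated by conjugates of $A$. By the Hochschild--Serre spectral sequence, $H^2(\mathcal P)\to H^2(\mathcal P^+)$ has finite kernel and cokernel. The map $H^2(IA)\to H^2(\mathcal P^+)$ also has finite kernel. So the image of $H^2(\mathcal P)$ has finite index in $H^2(IA)$.

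As in \cite{PR}, the action on the building gives a spectral sequence
$$E_1^{i,j}=\bigoplus H^j(\mathcal P)\ \Longrightarrow\ H^{i+j}\big(\G(\F((t)))\big),$$
the sum being over the stabilizers of the $i$-dimensional faces of an alcove. The rows $j\leq1$ are finite. The abutment is finite in degree $2$, because the topological fundamental group of $\G(\F((t)))$ is finite \cite{Mo}. So $E_2^{0,2}$ is finite. Restriction embeds each $H^2(\mathcal P)$ in $H^2(IA)$, and $E_2^{0,2}$ is the intersection of the images. Hence $H^2(IA)$ is finite, and so are all the groups $H^2(\mathcal P)$ and $H^2(\mathcal P^+)$. Take $\mathcal P=\G(R)$.
\end{proof}

\begin{lemm}\label{rigid}
There is $j_0\geq1$ such that every surjection of pro-$p$ groups $\Gamma\to P$ with $|\Gamma/\Gamma^{(j_0)}|=|P/P^{(j_0)}|$ is an isomorphism.
\end{lemm}

\begin{proof}
By Proposition \ref{coh}$(iii)$ we can choose $j_0$ such that $H^2(P,\F_p)$ is inflated from $\bar P=P/P^{(j_0-1)}$. The kernel of $\Gamma\to P$ lies in $\Gamma^{(j_0)}$. If it is nontrivial, we may pass to a quotient and assume that it has order $p$. Then $\Gamma=P\times_{\bar P}\tilde P$ for some central extension $\tilde P$ of $\bar P$ by $\F_p$. The kernel injects into $\tilde P$, whereas $\tilde P^{(j_0)}=1$. This is a contradiction.
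\end{proof}

\subsection{On the groups $\Pi$}

A \emph{datum} consists of:
\begin{itemize}
\item a totally real field $k$ and a surjection $\bar\rho:G_k\to\Delta$ sending all complex conjugations to conjugates of $\theta$;
\item disjoint finite sets $S$ and $T$ of finite places, whose union contains the places above $p$ and those where $\bar\rho$ ramifies;
\item for each $v\in T$, a finite quotient $D_v$ of $G_v$ through which $\bar\rho|_{G_v}$ factors.
\end{itemize}
We require that $S\neq\emptyset$, and that each $v\in S$ is above $p$, with $k_v/\Q_p$ unramified and $\bar\rho(G_v)=1$.

Let $K_0$ be the field cut out by $\bar\rho$. Let $\Omega$ be the largest pro-$p$ extension of $K_0$ which is unramified outside $S\cup T$ and whose completions above each $v\in T$ lie in the $D_v$-extension of $k_v$. Put
$$\Pi=\Gal(\Omega/k),\qquad\Gamma=\Gal(\Omega/K_0).$$
The pro-$p$ group $\Gamma$ is finitely generated.

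The group $H^1(\Pi,V)$ is the Selmer group with local conditions $L_v=H^1(G_v,V)$ for $v\in S\cup\infty$, $L_v=H^1(D_v,V)$ for $v\in T$, and unramified elsewhere. Let $\sigma(V)$ be its dimension, and $\sigma^*(V)$ that of the dual Selmer group in $H^1(G_k,V^*(1))$. Looking at a place of $S$, we see that
$$\Gal(K_0(\mu_{p^m})/k)=\Delta\times(\Z/p^m)^\times.$$
In particular the modules $V$ and $V^*(1)$, as $V$ varies, are pairwise non-isomorphic. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} reads
\begin{equation}\label{GW}
\sigma(V)-\sigma^*(V)=e(V)+\dim V^\Delta,\qquad e(V):=\sum_{v\in S\cup T\cup\infty}\big(\dim L_v-\dim V^{G_v}\big).
\end{equation}
A place of $S$ contributes $[k_v:\Q_p]\dim V$ to $e(V)$, and a real place contributes $-\dim V^\theta$.

\begin{lemm}\label{cheb}
Let $E=K_0(\mu_{p^m})$. For each of the modules $V$ and $V^*(1)$, take finitely many cocycles on $G_k$ whose restrictions to $G_E$ are linearly independent over $\End_\Delta(V)$. There are infinitely many places having a Frobenius element with any prescribed image in $\Gal(E/k)$, on which these cocycles take any prescribed values.
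\end{lemm}

\begin{proof}
The cocycles map $G_E$ onto a submodule of the product of their targets. This product is semisimple, so by independence the submodule is everything. Translate by an element with the prescribed image and apply Chebotarev's theorem.
\end{proof}

Call $D_v$ \emph{liftable} if, for all $m$, every lift $D_v\to H/P_m$ of $\bar\rho$ lifts to $D_v\to H/P_{m+1}$. This holds if $p\nmid|D_v|$, and then $L_v=0$.

\begin{lemm}\label{lift}
If all the $D_v$ are liftable, $\sigma^*(\g)=0$ and $\sigma(\g)>0$, then $\bar\rho$ lifts to a surjection $\Pi\to H$.
\end{lemm}

\begin{proof}
A nonzero class of $H^1(\Pi,\g)$ gives a lift $\Pi\to H/P_2$. It is onto, because $H^1(\Delta,\g)=0$ and $\g$ is simple.

Suppose that we have a lift $\Pi\to H/P_m$. It lifts locally to $H/P_{m+1}$ at every place: at $T$ by assumption, and at $S$ because $H^2(G_v,\g)=0$ there. By Poitou--Tate duality, $\sigma^*(\g)=0$ has two consequences. First, the global obstruction, being locally trivial, vanishes; so there is a lift to $H/P_{m+1}$ unramified outside $S\cup T\cup\infty$. Second, the classes unramified outside $S\cup T\cup\infty$ surject onto $\bigoplus_{v\in T}H^1(G_v,\g)/L_v$; so this lift can be twisted to factor through $\Pi$. In the limit we get $\Pi\to H$, which is onto since $P_2=P^{(1)}$.
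\end{proof}

\section{Proof of the main results}\label{s2}

\subsection{Local conditions with finite image}

We use pairs $(\U,s)$, where $\U$ is a unipotent subgroup with Lie algebra $\uu\subset\g$, and $s\in\Delta$ comes from $\mathbf T(\F)$. We require that \emph{$\uu$ and $\g/\uu$ have no common simple $\F_p[s]$-factor}. There are two types.

\begin{itemize}
\item \emph{Root type}: $\U=\U_\beta$ and $s=s_0$.
\item \emph{Borel type}, under the hypothesis of Theorem \ref{B}: $\U$ is the standard maximal unipotent subgroup, and $s=\prod_{\alpha>0}\alpha^\vee(a_1)$. Here $a_1=a$ if $p>4h$, and $a_1$ generates $\F^\times$ otherwise.
\end{itemize}

Let us check the requirement in the Borel type. The eigenvalues of $s$ on $\uu$ are the conjugates of $a_1^{2j}$, $0<j<h$, and those on $\g/\uu$ are the conjugates of $a_1^{-2j'}$, $0\leq j'<h$. If $p>4h$, we have $0<2j+2j'<p-1$. If $q\geq4h^2$, a coincidence would give $2jp^l+2j'p^{l'}\equiv0$ modulo $q-1$. Multiplying by a power of $p$, we may assume that one of $p^l,p^{l'}$ is $1$ and the other is at most $\sqrt q$. This is impossible, as $2(h-1)(\sqrt q+1)<q-1$.

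Let $V_\uu$ be the sum of the simple $\F_p[s]$-submodules of $V$ which occur in $\uu$; thus $\g_\uu=\uu$. In the root type, $\dim V_\uu=y(V)\dim V$. In the Borel type, $\theta\uu$ embeds in $\g/\uu$, so $V_\uu\cap\theta V_\uu=0$ and $1+\theta$ is injective on $V_\uu$. Hence, in the Borel type,
\begin{equation}\label{borel}
\dim V_\uu\leq\dim V^\theta,\quad\text{with equality for }V=\g.
\end{equation}

Let $v$ be a place of one of the following kinds.
\begin{itemize}
\item $k_v/\Q_p$ is unramified of degree $f_v$, and $(\U,s)$ is of either type.
\item The norm of $v$ is congruent to $a^2$ modulo $p$, and $(\U,s)$ is of root type. We then put $f_v=1$.
\end{itemize}
Let $\chi:G_v\to\langle s\rangle$ be the unramified homomorphism sending Frobenius to $s$. A homomorphism
$$G_v\longrightarrow\U(R/t^m)\rtimes\langle s\rangle\subset H/P_m$$
is \emph{triangular} if it lifts $\chi$. Let $D_v$ be the quotient of $G_v$ by the intersection of the kernels of all triangular homomorphisms, for all $m$.

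\begin{prop}\label{local}
Suppose that $\bar\rho|_{G_v}$ is triangular.
\begin{enumerate}
\item[$(i)$] The group $D_v$ is finite. In the root type its Sylow $p$-subgroup has exponent $p$.
\item[$(ii)$] We have $\dim H^1(D_v,V)\leq f_v\dim V_\uu$. The group $H^1(D_v,\g)$ is the image of $H^1(G_v,\uu)$, and $\dim H^1(G_v,\uu)=f_v\dim\uu$.
\item[$(iii)$] Every lift $D_v\to H/P_m$ of $\bar\rho$ is $P$-conjugate to a triangular one, and $D_v$ is liftable.
\end{enumerate}
\end{prop}

\begin{proof}
Write $D_v=D'\rtimes\langle s\rangle$. The pro-$p$ group $D'$ is finitely generated, being a Galois group over a finite extension of $k_v$. It embeds in a product of groups $\U(R/t^m)$, which have bounded class and bounded exponent. This gives $(i)$. It also shows that the simple $\F_p[s]$-quotients of $D'$ all occur in $\uu$.

The composition factors of $V$ under $G_v$ are its simple $\F_p[s]$-factors $Z$, with $G_v$ acting through $\chi$. If $Z$ does not occur in $\uu$, then $H^1(D_v,Z)=\Hom_{\langle s\rangle}(D',Z)=0$. If it does, then $Z$ is nontrivial, and local duality gives $\dim H^1(G_v,Z)=f_v\dim Z$; moreover $H^2(G_v,Z)=0$ if $v|p$. The dimension statements in $(ii)$ follow, and $H^1(D_v,\g/\uu)=0$. Every cocycle $G_v\to\uu$ defines a triangular homomorphism modulo $t^2$, so it factors through $D_v$. This proves $(ii)$.

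A triangular lift of $\bar\rho$ modulo $t^m$ lifts to a triangular one modulo $t^{m+1}$. For $v|p$, this is because $H^2(G_v,\uu)=0$. In the root type, it is because the triangular homomorphisms are the elements of $Z^1(G_v,\U_\beta(\F))\otimes_\F R/t^m$. Now let $\rho:D_v\to H/P_{m+1}$ be a lift of $\bar\rho$. By induction we may assume that it is triangular modulo $t^m$. It then differs from a triangular homomorphism by a cocycle $D_v\to\g$. By $(ii)$ this cocycle takes values in $\uu$, up to a coboundary. This proves $(iii)$.
\end{proof}

\begin{lemm}\label{aux}
Consider a datum with $\dim_\F H^1(\Pi,\g)\geq c$. One can add to $T$ a place $v\nmid p$ of root type so that $\sigma^*(\g)$ strictly decreases, or stays zero if it was zero. This lowers $e(\g)$ by $d(c-1)$, and raises each $\sigma(V)$ by at most $\dim V$.
\end{lemm}

\begin{proof}
Take $\F$-independent classes $\xi_1,\dots,\xi_c$ in $H^1(\Pi,\g)$, and a nonzero class $\phi$ of the dual Selmer group if there is one. We have $H^1(\Delta\times\F_p^\times,-)=0$ for $\g$ and for $\g^*(1)$, so Lemma \ref{cheb} applies with $m=1$. Choose $v$ with a Frobenius element $g$ mapping to $(s_0,a^2)$, such that the $\xi_i(g)$ form a basis of $\g/(s_0-1)\g$, and $\phi(g)$ is nonzero on $\g_\beta$.

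Imposing the zero condition at $v$ lowers both $\sigma(\g)$ and $e(\g)$ by $dc$. By (\ref{GW}), relaxing the dual Selmer group at $v$ therefore does not enlarge it. So the new dual Selmer group is the subgroup of the old one orthogonal to $L_v=H^1(G_v,\g_\beta)$. Now $\g_\beta$ is a direct summand of $\g$ under $G_v$, and $G_v$ acts trivially on $\g_\beta^*(1)$. Hence $\phi$ has nonzero image in $H^1(G_v,\g_\beta^*(1))$, and it is not orthogonal to $L_v$. The last assertions follow from Proposition \ref{local}$(ii)$.
\end{proof}

\subsection{A base change}

We know nothing about the class group of $K_0$. The next result makes its contribution small compared with the degree.

Let $k'/k$ be a finite extension, linearly disjoint from $K_0$, in which $S\cup T\cup\infty$ splits completely. A datum over $k$ then restricts to a datum over $k'$, and $e(V)$ is multiplied by $[k':k]$.

\begin{prop}\label{basechange}
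There is a constant $C$, depending only on $\Delta$ and $p$, such that every datum admits such an extension $k'/k$ with
$$\sigma_{k'}(V)\leq[k':k]\big(\max(e_k(V),0)+C\big)\quad\text{for all }V.$$
\end{prop}

\begin{proof}
Choose $b\geq1$ with $b\geq\sigma(V)$ for all $V$, and $m$ with $p^m\geq b$. Let $E=K_0(\mu_{p^m})$. For each place $v$ split in $E$, fix a totally ramified character $\eta_v:G_v\twoheadrightarrow\Z/p^m$. The \emph{transverse} condition at $v$ is the group of classes of $H^1(G_v,V)$ that vanish on $\ker\eta_v$. It is a complement to the unramified condition, and both have dimension $\dim V$. For a finite set $Q$ of such places, disjoint from $S\cup T$, let $\sigma_Q(V)$ and $\sigma_Q^*(V)$ be defined with transverse conditions at $Q$. Their difference is still given by (\ref{GW}).

The group $\Gal(E/k)$ has a number of generators bounded independently of $m$. So there is a constant $C_0$ such that, whenever $\min(\sigma_Q(V),\sigma_Q^*(V))\geq C_0$, both Selmer groups contain $\dim V$ classes whose restrictions to $G_E$ are independent over $\End_\Delta(V)$. Call such a $V$ \emph{large}. By Lemma \ref{cheb} there is a place $v$ split in $E$ such that, for all large $V$, both Selmer groups surject onto the unramified cohomology at $v$.

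Add $v$ to $Q$. For large $V$, the surjectivity on the dual side and (\ref{GW}) show that relaxing the Selmer group at $v$ does not enlarge it. So the new Selmer group is the kernel of localization at $v$ on the old one, and $\sigma_Q(V)$ and $\sigma_Q^*(V)$ both drop by $\dim V$. For the other $V$ they rise by at most $\dim V$. Starting from $Q=\emptyset$, after $b$ steps we have $|Q|=b$ and $\min(\sigma_Q(V),\sigma_Q^*(V))\leq C_0+\dim V$ for all $V$. Thus
$$\sigma_Q(V)\leq\max(e(V),0)+1+C_0+\dim V.$$

Let $Y\subset k^\times/k^{\times p^m}$ be the finite group of classes whose valuations outside $S\cup T\cup Q$ are divisible by $p^m$. Local reciprocity gives a homomorphism $\lambda=\sum_{v\in Q}\eta_v:Y\to\Z/p^m$. As $p$ is odd, $Y$ injects into $k(\mu_{p^m})^\times$ modulo $p^m$-th powers. By Kummer theory and Chebotarev's theorem, there is a further place $v_0$ such that $\ker\lambda$ is the kernel of localization of $Y$ at $v_0$. By Poitou--Tate duality there is then a character $\eta:G_k\to\Z/p^m$ which is trivial at $S\cup T$, equal to $\eta_v$ at each $v\in Q$, and unramified outside $Q\cup\{v_0\}$. Let $k'$ be its field. It has degree $p^m$ and is linearly disjoint from $K_0$, because it is totally ramified at $Q$.

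Let $X$ be the group of Selmer classes of $V$ over $k'$ which vanish at the $b$ places above $Q$. Its codimension in the Selmer group is at most $b\dim V$. Since $J=\Gal(k'/k)$ is cyclic of order $p^m$, we have $\dim X\leq p^m\dim X^J$. The classes of $X^J$ which come from $k$ form a subspace of codimension at most $\dim H^2(J,V^\Delta)\leq1$. A class over $k$ restricting into $X$ is transverse at $Q$, and satisfies the original conditions at all other places except perhaps $v_0$. So $\dim X^J\leq\sigma_Q(V)+\dim V+1$. As $b\leq p^m$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

By Lemma \ref{modules} we can fix an integer $\kappa\geq1$ such that the numbers
$$\psi(V)=\frac{\kappa+y(V)}{x(V)}-\kappa-1\qquad(V\not\simeq\sgn)$$
satisfy
\begin{equation}\label{gap}
\max(\psi(V),0)<\psi(\g)\quad\text{for all }V\not\simeq\g,\sgn.
\end{equation}
Here $\psi(\g)>0$ because $x(\g)<1/2$.

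The construction depends on a large integer $f$ and on an integer $f'\geq0$. For Theorem \ref{A} we take $f'=0$. Under the hypothesis of Theorem \ref{B}, $f'$ is arbitrary. \emph{All implied constants, and the lower bound required on $f$, depend only on $\G$ and $q$.}

\medskip

\emph{Step 1: the residual representation.} If $\sgn$ exists, let $D$ be as in Lemma \ref{elliptic}, and let $\ell'\neq p$ be a prime congruent to $p$ modulo the order of $\tau$. Then $D$ is a quotient of the tame Galois group of $\Q_{\ell'}$.

By weak approximation there is a totally real field $F$, split at $\ell'$, whose places above $p$ are unramified places $v_1,v_2,v_3$ of degrees $\kappa f$, $f$, $f'$. We omit $v_3$ if $f'=0$. Prescribe local homomorphisms to $\Delta$, and local conditions, as follows.
\begin{itemize}
\item At the real places, complex conjugation maps to $\theta$.
\item At $v_1$ the homomorphism is trivial. This place is put in $S$.
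\item At $v_2$ it is triangular of root type, with image of order divisible by $p$. This is possible because $H^1(G_{v_2},\g_\beta)\neq0$.
\item At $v_3$ it is the homomorphism $\chi$ of Borel type.
\item If $\sgn$ exists, at $\kappa f$ of the places above $\ell'$ it has image $D$, and $D_v=D$.
\end{itemize}
The places in the last three items are put in $T$, with $D_{v_2}$ and $D_{v_3}$ as in Proposition \ref{local}. All the $D_v$ are liftable.

Let $e_F(V)$ be the sum in (\ref{GW}) over these places of $F$. By Proposition \ref{local}$(ii)$ and (\ref{borel}), the contribution of $v_3$ is cancelled by that of $f'$ real places:
$$e_F(V)\leq\kappa f\dim V+f\,y(V)\dim V-(\kappa f+f)\dim V^\theta-\kappa f\dim V^D.$$
The last term is absent if $\sgn$ does not exist. For $V=\g$ the two sides differ by at most $4\dim\g$, and $\g^D=0$. Therefore
\begin{equation}\label{eF}
\begin{gathered}
e_F(V)\leq f\psi(V)\dim V^\theta\quad(V\not\simeq\sgn),\qquad e_F(\sgn)\leq0,\\
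e_F(\g)=f\psi(\g)\dim\g^\theta+O(1).
\end{gathered}
\end{equation}

We now apply a theorem of Moret-Bailly, in the form given in \cite[Proposition 3.2]{Ca}. It provides a finite extension of $F$ in which the finitely many chosen places split completely, and a surjection from its absolute Galois group onto $\Delta$ with the prescribed local restrictions, up to conjugacy. Any ramification elsewhere is absorbed by a further extension, obtained from weak approximation and Krasner's lemma. We take this extension split at the chosen places, and at places whose Frobenius elements meet every conjugacy class of $\Delta$, so that surjectivity is preserved. We now have a datum.

Apply Proposition \ref{basechange}. We get a datum over a field $k$ of degree $n$ over $F$, with
$$e(V)=n\,e_F(V),\qquad\sigma(V)\leq n\big(\max(e_F(V),0)+C\big).$$
For $f$ large we have $e_F(\g)>0$, and so $\sigma^*(\g)\leq nC$.

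\medskip

\emph{Step 2: a first lift.} Apply Lemma \ref{aux} until $\sigma^*(\g)=0$. Each further application lowers $\dim_\F H^1(\Pi,\g)$ by $c-1$, so we can also make this dimension congruent to $1$ modulo $c$. This takes at most $nC+c$ applications in all. For $f$ large the hypothesis of the lemma holds throughout, since $\sigma(\g)\geq e(\g)$. By (\ref{eF}) we now have
\begin{equation}\label{sizes}
\begin{gathered}
\sigma(V)\leq nf\max(\psi(V),0)\dim V^\theta+O(n)\quad(V\not\simeq\sgn),\qquad\sigma(\sgn)=O(n),\\
\dim_\F H^1(\Pi,\g)=nf\psi(\g)N+O(n).
\end{gathered}
\end{equation}
By Lemma \ref{lift} there is a surjection $\rho:\Pi\to H$ lifting $\bar\rho$. Let $\N\subset\Gamma$ be its kernel.

\medskip

\emph{Step 3: generators of the kernel.} For every $V$ we have the exact sequence
$$0\to H^1(H,V)\to H^1(\Pi,V)\to\Hom_\Pi(\N,V)\to H^2(H,V)\to H^2(\Pi,V).$$
By Proposition \ref{coh}$(iii)$, $\dim\Hom_\Pi(\N,V)\leq\sigma(V)+O(1)$.

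At a place above $v_2$, Proposition \ref{local}$(iii)$ and compactness show that $\rho$ is $P$-conjugate to a homomorphism into $\U_\beta(R)\rtimes\langle s_0\rangle$. By Proposition \ref{local}$(i)$ and the choice of $\bar\rho$ there, $\Pi$ contains an element of order $p$ whose image is conjugate to $u_\beta(z)$ with $z\in R^\times$. By Proposition \ref{coh}$(ii)$, the last arrow above is then injective for $V=\g$. With Proposition \ref{coh}$(i)$ we obtain
$$\dim_\F\Hom_\Pi(\N,\g)=\dim_\F H^1(\Pi,\g)-1=:e_0,\qquad c\mid e_0.$$

Let $b'$ be the least integer with $b'\geq\dim\Hom_\Pi(\N,\sgn)$ (or $b'\geq0$ if there is no $\sgn$) and $b'\equiv e_0/c$ modulo $N$. Then $b'=O(n)$. The integer $b$ defined by
$$bN+b'c=e_0$$
satisfies $b=nf\psi(\g)+O(n)$. Let $\gamma_1,\dots,\gamma_{b+b'}\in\Delta$ consist of $b$ copies of $\theta$ and $b'$ copies of $s_0$. For $f$ large we have
\begin{equation}\label{enough}
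\dim\Hom_\Pi(\N,V)\leq\sum_i\dim V^{\gamma_i}\quad\text{for all }V,\text{ with equality for }V=\g.
\end{equation}
For $\g$ and $\sgn$ this holds by construction. For the other $V$ it follows from (\ref{gap}) and (\ref{sizes}). We fix such an $f$.

Let $\bar\N$ be the largest quotient of $\N$ which is a semisimple $\F_p[\Delta]$-module. By (\ref{enough}) it is a quotient of $\bigoplus_i\F_p[\Delta/\langle\gamma_i\rangle]$. So it is generated by elements $\bar\nu_i$ with $\bar\nu_i$ fixed by $\gamma_i$. Lift them to $\nu_i\in\N$. The order $o_i$ of $\gamma_i$ is prime to $p$, so $\gamma_i\in\Delta\subset H$ lifts to an element $\tilde\gamma_i\in\Pi$ of order $o_i$. Put $g_i=\nu_i\tilde\gamma_i$. Then $g_i^{o_i}$ lies in $\N$, and its image in $\bar\N$ is $o_i\bar\nu_i$. By Nakayama's lemma, the $g_i^{o_i}$ generate $\N$ as a closed normal subgroup of $\Pi$.

\medskip

\emph{Step 4: passing to Frobenius elements.} Let $j_0$ be as in Lemma \ref{rigid}. Choose distinct places $w_i\notin S\cup T$ having a Frobenius element congruent to $g_i$ modulo the open subgroup $\Gamma^{(j_0)}$. Add them to $T$, with $D_{w_i}$ the unramified quotient of order $o_i$. We mark with a prime the objects attached to this new datum.

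The group $\Pi'$ is the quotient of $\Pi$ by the $o_i$-th powers of these Frobenius elements. Hence
\begin{equation}\label{same}
\Pi'/\Gamma'^{(j_0)}=\Pi/\N\Gamma^{(j_0)}\simeq H/P^{(j_0)}.
\end{equation}
In particular $\sigma'(\g)=\dim H^1(H,\g)=d$. On the other hand,
$$e'(\g)=e(\g)-\sum_i\dim\g^{\gamma_i}=d(e_0+1)-de_0=d.$$
By (\ref{GW}) the dual Selmer group of $\g$ is still zero. Lemma \ref{lift} gives a new surjection $\rho':\Pi'\to H$ lifting $\bar\rho$. By (\ref{same}) and Lemma \ref{rigid}, it restricts to an isomorphism $\Gamma'\to P$. Thus $\Gal(\Omega'/k)\simeq H$.

\medskip

\emph{Step 5: the field $K$.} The decomposition groups of $\Omega'/k$ at $T'$ are finite. Choose $m$ such that they all meet $P_m$ trivially, and let $K$ be the fixed field of $P_m$. Then $\Omega'/K$ is unramified outside $S$ and split at $T'$, so $\Omega'\subset K_S^{T'}$. Conversely, $K_S^{T'}$ is a pro-$p$ extension of $K_0$, unramified outside $S\cup T'$, with the same completions as $K$ above $T'$. So $K_S^{T'}\subset\Omega'$, and
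$$G_{K,S}^{T'}\simeq P_m.$$
Any open subgroup of $P_m$ is $G_{K',S}^{T'}$, where $K'$ is its fixed field. \qed

\subsection{Proof of Theorem \ref{B}}

In the construction above, $f$ does not depend on $f'$. Over $k$ we have
$$[k:\Q]=n(\kappa f+f+f'),\qquad\delta_S=n\kappa f,$$
and
$$|T'|\leq n(2+\kappa f)+(nC+c)+b+b'=O(nf).$$
The ratio $(\delta_S+|T'|)/[k:\Q]$ is therefore $O(f/f')$, and it does not increase from $k$ to $K$. It suffices to take $f'$ large. \qed

\section{Some remarks}\label{s3}

\subsection{Just-infinite groups and ray class groups}

Since $\g$ is simple, a nonzero graded subgroup of $t\g[t]$ which is stable under brackets with $t^m\g[t]$ has finite index. So a nontrivial closed subgroup of $P$ normalized by $P_m$ is open. The groups of Theorem \ref{A} and all their open subgroups are thus just-infinite and FAb. To deduce the corollary of the introduction, embed $GL_n$ in some $SL_{n'}$ with $p\nmid n'$, enlarge $q$ so that $q\geq4n'^2$, and apply Theorem \ref{B}.

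Let $K_j$ be the fixed field of $P_j$, for $j\geq m$. The largest abelian pro-$p$ extension of $K_j$ unramified outside $S$ and split at $T'$ is $K_{2j}$. Its Galois group is elementary abelian of rank $j\dim\g$, which grows like the logarithm of $[K_j:\Q]$.

\subsection{The tame limit}

In Theorem \ref{B}, the set $S$ lies above one prime $v_1$ of $F$, whose degree stays bounded while $[F:\Q]$ tends to infinity. This prime cannot be removed by our method. If all places of $F$ above $p$ are of Borel type, then (\ref{borel}) gives $e_F(\g)\leq0$, whereas Lemma \ref{lift} needs $e(\g)>0$. So the construction gives no counterexample to Boston's conjecture itself.

\subsection{Characteristic zero}

We prove nothing here about $p$-adic analytic groups outside the range $(C)$, and the proof of Theorem \ref{B} has no analogue for them. The homomorphisms from a finite group to $\G(\bar\Q_p)$ form finitely many conjugacy classes, so the places of $T$ supply no parameters. The expected dimension of the deformation space over $k$ is then at most $\delta_S\dim\G-[k:\Q]N$. This is negative as soon as $\delta_S<[k:\Q]/3$.

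\end{document}
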